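\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Graph Reconstruction via MIS Queries: Short Proofs by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \textsf{Graph Reconstruction} (\textsf{GR}) via \textsf{Maximal Independent Set} (\textsf{MIS}) queries, an algorithm must determine a hidden $n$-vertex graph $G$ of maximum degree at most $\Delta$. It may name any vertex set $Q$, and an adversary replies with a maximal independent set of $G[Q]$.

Konrad, O'Sullivan and Traistaru [ITCS 2025] determined the number of queries up to poly-logarithmic factors: it is $\Delta^2$ for randomized algorithms and $\min\{\Delta^3,n^2\}$ for deterministic non-adaptive algorithms. We give a simpler, self-contained proof of this result.
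\begin{enumerate}
\item Its hardest part is the deterministic lower bound of $\Omega(\Delta^3/\log^2\Delta)$. We obtain the stronger bound $\frac14\min\{\Delta^3,n(n-1)\}$ from a one-paragraph pigeonhole argument. With one definition changed, the same argument gives the bound $\Omega(\min\{n^2,\Delta^3\log n/\log\Delta\})$ of Michel and Scott [Theoretical Computer Science, 2025]. It needs neither their probabilistic estimates nor the theorem of F\"uredi that they invoke.
\item The randomized lower bounds, $\Omega(\Delta^2)$ in general and $\Omega(\log n)$ on cycles, follow by counting sequences of answers. Both upper bounds follow from union bounds for a single algorithm.
\end{enumerate}
\end{abstract}

\section{Introduction}
A query algorithm sees its input graph only through an oracle, and its cost is the number of questions it asks. It is {\em non-adaptive} if it chooses all questions before seeing any answer, and {\em adaptive} if it may use earlier answers.

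\subparagraph*{Graph Reconstruction.}
The \textsf{Graph Reconstruction} (\textsf{GR}) problem asks for the edge set of a hidden graph $G=(V,E)$ on a known set $V$ of $n$ vertices. A classical oracle for this problem answers \textsf{Independent Set} (\textsf{IS}) queries, which tell whether a given vertex set spans an edge. Angluin and Chen \cite{ac08} reconstruct $m$-edge graphs with $O(m\log n)$ such queries.

\subparagraph*{MIS Queries.}
Konrad, O'Sullivan and Traistaru \cite{kot25} introduced \textsf{Maximal Independent Set} (\textsf{MIS}) queries. The answer to a query $Q\subseteq V$ is a maximal independent set of $G[Q]$, and an algorithm has to work however the oracle chooses this set. Their main result is a set of four nearly matching bounds in terms of the maximum degree $\Delta$. These separate \textsf{MIS} queries from \textsf{IS} queries and, among non-adaptive algorithms, randomized from deterministic ones. The purpose of this paper is to give a simpler proof of that result.

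Throughout, $1\le\Delta<n$, the algorithm is given $\Delta$, and the input has maximum degree at most $\Delta$. We count queries in the worst case. We write $\Gamma(v)$ for the neighbourhood of $v$, a {\em pair} is a set of two vertices, and logarithms are binary.

\subsection{Our Results}
We prove all four bounds from first principles; see Table~\ref{tab:results}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|l|l}
 & Bound in \cite{kot25} & Proved here \\
\hline
Randomized, upper & $O(\Delta^2\log n)$ & same (\textbf{Theorem~\ref{thm:rand}}) \\
Deterministic, upper & $O(\Delta^3\log\frac n\Delta)$ & same (\textbf{Theorem~\ref{thm:det}}) \\
Deterministic, lower & $\Omega(\Delta^3/\log^2\Delta)$ & $\frac14\min\{\Delta^3,n(n-1)\}$ (\textbf{Corollary~\ref{cor:main}}) \\
Randomized, lower & $\Omega(\Delta^2+\log n)$ & same (\textbf{Theorems~\ref{thm:cycle} and~\ref{thm:square}})
\end{tabular}
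\caption{The first three rows concern non-adaptive algorithms, and the last allows adaptivity. In \cite{kot25}, the second row is proved for $\Delta\le n/2-1$, and the lemma behind the third assumes $\Delta\le n^{2/3}$.\label{tab:results}}
\end{center}
\end{table}

\noindent\textbf{Algorithms.} The original proofs of the upper bounds are already short. We include a streamlined version to make the treatment complete, and claim no new idea for it.

\vspace{0.1cm}
\noindent\textbf{Lower Bounds.} Our main contribution is the proof of \textbf{Corollary~\ref{cor:main}}. Since querying all $\binom n2$ pairs always suffices, this corollary implies the bound $\Omega(\Delta^3/\log^2\Delta)$ in the entire range in which that bound can hold. The same argument recovers the stronger bound of Michel and Scott \cite{ms25} (\textbf{Corollary~\ref{cor:log}}). We also shorten both lower bounds for randomized algorithms.

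\subsection{Techniques}
\textbf{Algorithms.} As in \cite{kot25}, which builds on \cite{ac08}, we certify non-edges: two vertices that are isolated in $G[Q]$ must both appear in the answer. We colour the vertices at random with $8\Delta$ colours and query all unions of two colour classes. One colouring then certifies any given non-edge with probability at least $1/2$. This is the standard construction of cover-free families from separating hash families \cite{stw00}. Harviainen and Parviainen \cite{hp26} use it, with explicit colourings, for a related oracle.

\vspace{0.1cm}
\noindent\textbf{Lower Bounds.} To defeat a deterministic non-adaptive algorithm, it suffices to find a pair $P$ and a set $W$ of at most $2\Delta-2$ other vertices that meets every query containing $P$. This reduction is from \cite{kot25}, and we prove it as in \cite{ms25}. Earlier proofs build $W$ from two parts. A random part meets most of the queries containing $P$, and the other part takes one vertex from each remaining query. The work lies in analysing the random part, whose effect on a query depends on the size of that query.

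We keep the second part and remove the need for this analysis by changing the order of the choices. We first fix a set $S$ of $\Delta+1$ vertices, then choose $P$ inside $S$, and use $S\setminus P$ as the first part of $W$. The remaining queries are exactly those with $Q\cap S=P$. {\em Different pairs $P$ therefore have disjoint sets of remaining queries.} There are about $\Delta^2$ pairs, so one of them has fewer than $\Delta$ remaining queries unless there are about $\Delta^3$ queries in total.

For randomized algorithms we use the hard inputs of \cite{kot25}: cycles, and two cliques with arbitrary edges between them. In place of the injections from solved to unsolved inputs used there, we apply the usual information-theoretic count of possible answers (compare \cite{ac08,ms25}). For cycles the trivial count is enough. For two cliques, we observe that a greedy oracle gives the same answers after all uncertified non-edges between the cliques are filled in.

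\subsection{Earlier Proofs and Recent Developments}
The deterministic lower bound in \cite{kot25} splits the queries into small and large ones at a threshold of order $n\log(\Delta)/\Delta$. It handles the small ones by double counting and the large ones by a random hitting set. Abdi and Bshouty \cite{ab16}, building on Alon and Asodi \cite{aa05}, had used the same approach for the equivalent problem on cover-free families.

The simplest previous proof that we know is due to Michel and Scott \cite{ms25}. They choose the pair and $r$ further vertices at random. They bound the probability that a query of size $\alpha n$ contains the pair and avoids the other vertices by maximizing $\alpha^2(1-\alpha)^r$, and then apply Markov's inequality and a union bound. This gives $\Omega(\min\{n^2,\Delta^3\})$. For the additional factor $\log n/\log\Delta$, a second probabilistic lemma reduces the problem to F\"uredi's theorem on cover-free families \cite{f96}. In our proof, disjointness and a plain average replace these estimates, and the additional factor requires no outside theorem.

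Two further ingredients have precedents. Sorting sets by their intersection with $S$ is an old device, which underlies, one vertex at a time, the recursion of Stinson, Wei and Zhu \cite{swz00}. The grouping step in Lemma~\ref{lem:log} adapts the ``own subset'' argument of Erd\H{o}s, Frankl and F\"uredi \cite{eff85,f96}.

Michel and Scott also prove randomized lower bounds of $\Omega(\Delta^2\log(n/\Delta)/\log\Delta)$ in the adaptive case and $\Omega(\Delta^2\log(n/\Delta))$ in the non-adaptive case, which we do not reprove. The former does not cover Theorem~\ref{thm:square} when $\Delta=n^{1-o(1)}$, and neither concerns cycles.

\subsection{Outline}
Section~\ref{sec:ub} contains the upper bounds and Section~\ref{sec:lb} the lower bounds. The main argument, in Subsection~\ref{sec:lb-det}, can be read directly after Definition~\ref{def:witness}. Section~\ref{sec:conclusion} recalls two questions, and Appendix~\ref{app:is} gives the comparison with \textsf{IS} queries.

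\section{Algorithms}\label{sec:ub}
Both upper bounds come from Algorithm~\ref{alg:main}. We run it with random colourings in Subsection~\ref{sec:alg-rand} and fix the colourings in Subsection~\ref{sec:alg-det}.

\subsection{Randomized Algorithm}\label{sec:alg-rand}

\begin{algorithm}[ht]
\begin{algorithmic}
\REQUIRE Vertex set $V$, degree bound $\Delta$, number of colourings $t$
\FOR{$i=1,\dots,t$}
\STATE Give each vertex an independent, uniformly random colour from $\{1,\dots,8\Delta\}$
\STATE For all colours $a\le b$, query the set of vertices coloured $a$ or $b$
\ENDFOR
\RETURN the graph whose edges are the pairs contained in no answer
\end{algorithmic}
\caption{Reconstruction from random colourings\label{alg:main}}
\end{algorithm}

The algorithm is non-adaptive and makes $t\binom{8\Delta+1}{2}\le 36\Delta^2t$ queries. We use the terminology of \cite{kot25}, except that $W$ may have fewer than $2\Delta$ elements.

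\begin{definition}[Witness]\label{def:witness}
A {\em witness} $(P,W)$ consists of a pair $P$ and a set $W\subseteq V\setminus P$ with $|W|\le2\Delta$. A query $Q$ {\em considers} this witness if $P\subseteq Q$ and $Q\cap W=\varnothing$.
\end{definition}

\begin{lemma}\label{lem:colour}
Algorithm~\ref{alg:main} has the following properties.
\begin{enumerate}
\item If the witness $(\{u,v\},\Gamma(u)\cup\Gamma(v))$ of every non-edge $uv$ is considered by some query, then the output is correct, whatever the oracle answers.
\item For any fixed witness, the probability that no query considers it is at most $2^{-t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
No answer contains an edge. If $Q$ considers the witness of a non-edge $uv$, then $u$ and $v$ are isolated in $G[Q]$, so the answer contains both. This proves the first claim.

For the second, fix $(P,W)$. In one colouring, the probability that a vertex of $W$ shares a colour with a vertex of $P$ is at most $2\cdot2\Delta/(8\Delta)=1/2$. If this does not happen, the query for the colours of $P$ considers $(P,W)$. The $t$ colourings are independent.
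\end{proof}

\begin{theorem}\label{thm:rand}
With $t=\lceil3\log n\rceil$, Algorithm~\ref{alg:main} solves \textsf{GR} with probability at least $1-1/n$, using $O(\Delta^2\log n)$ non-adaptive \textsf{MIS} queries.
\end{theorem}
\begin{proof}
There are fewer than $n^2$ non-edges, so by Lemma~\ref{lem:colour} the failure probability is at most $n^22^{-t}\le1/n$.
\end{proof}

\subsection{Deterministic Algorithm}\label{sec:alg-det}
We now take the union bound over all witnesses. To count them we use a standard estimate: for integers $m,s\ge0$ and a real $L\ge1$ with $m\le sL$,
\begin{equation}\label{eq:binom}
\sum_{j=0}^{s}\binom mj\le L^s\sum_{j=0}^{m}\binom mjL^{-j}=L^s(1+1/L)^m\le(eL)^s\ .
\end{equation}

\begin{theorem}\label{thm:det}
\textsf{GR} can be solved deterministically with $O(\Delta^3\log\frac{en}{\Delta})$ non-adaptive \textsf{MIS} queries. For $\Delta\le n/2$, this is $O(\Delta^3\log\frac n\Delta)$.
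\end{theorem}
\begin{proof}
By \eqref{eq:binom}, at most $M=(en/\Delta)^\Delta$ vertex sets have size at most $\Delta$. A witness is described by four such sets, two for $P$ and two for $W$. For $t=\lfloor4\log M\rfloor+1$ we have $M^42^{-t}<1$. By Lemma~\ref{lem:colour}, some choice of the $t$ colourings therefore yields queries that consider all witnesses, and with this choice the algorithm is correct on every input.
\end{proof}

\section{Lower Bounds}\label{sec:lb}
Subsection~\ref{sec:lb-det} proves the cubic bound for deterministic non-adaptive algorithms, and Subsection~\ref{sec:lb-log} strengthens it. Subsection~\ref{sec:lb-rand} treats randomized algorithms.

\subsection{Lower Bound for Non-adaptive Deterministic Algorithms}\label{sec:lb-det}
Lemma~\ref{lem:pigeon} shows that a small family of queries overlooks a witness. Lemma~\ref{lem:stars} turns this witness into two graphs that the queries cannot tell apart.

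\begin{lemma}\label{lem:pigeon}
Let $\mathcal Q$ be a family of at most $\frac14\min\{\Delta^3,n(n-1)\}$ queries. Then some witness $(P,W)$ with $|W|\le2\Delta-2$ is considered by no query in $\mathcal Q$.
\end{lemma}
\begin{proof}
Call a pair {\em free} if it is not itself a query. At least half of all pairs are free. Averaging over all sets of $\Delta+1$ vertices, we find such a set $S$ that contains at least $\frac12\binom{\Delta+1}{2}>\Delta^2/4$ free pairs. The families
$$\mathcal Q_P=\{Q\in\mathcal Q\ :\ Q\cap S=P\}$$
are disjoint and $|\mathcal Q|\le\Delta^3/4$, so $|\mathcal Q_P|\le\Delta-1$ for some free pair $P\subseteq S$. Since $P$ is free, every query in $\mathcal Q_P$ has a vertex outside $S$. Form $X$ by picking one such vertex from each, and let $W=(S\setminus P)\cup X$. Then $|W|\le2\Delta-2$. A query that contains $P$ either meets $S\setminus P$, or lies in $\mathcal Q_P$ and meets $X$.
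\end{proof}

\begin{lemma}[\cite{kot25,ms25}]\label{lem:stars}
If a deterministic non-adaptive algorithm solves \textsf{GR}, then every witness $(P,W)$ with $|W|\le2\Delta-2$ is considered by one of its queries.
\end{lemma}
\begin{proof}
Suppose that no query considers $(\{u,v\},W)$. Split $W$ into two sets of size at most $\Delta-1$. Let $G$ be the graph that joins $u$ to the first set and $v$ to the second, with no other edges. Both $G$ and $G+uv$ have maximum degree at most $\Delta$.

For each query $Q$, extend the independent set $Q\setminus\{u,v\}$ to a maximal independent set $I$ of $G[Q]$. If $u,v\in Q$, then $Q$ contains some $w\in W$. This vertex lies in $I$ and is adjacent to $u$ or $v$. Thus $I$ never contains both $u$ and $v$, so it is also a maximal independent set of $(G+uv)[Q]$. With these answers the algorithm has the same output on $G$ and $G+uv$, a contradiction.
\end{proof}

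The two lemmas give the lower bound.

\begin{corollary}\label{cor:main}
For all $1\le\Delta<n$, a deterministic non-adaptive algorithm for \textsf{GR} makes more than $\frac14\min\{\Delta^3,n(n-1)\}$ \textsf{MIS} queries. In particular, it makes more than $\Delta^3/8$ queries if $\Delta\le n^{2/3}$.
\end{corollary}

\subsection{Gaining a Logarithmic Factor}\label{sec:lb-log}
This subsection is not needed for the bounds of \cite{kot25}. In Lemma~\ref{lem:pigeon}, each vertex of $X$ accounts for one query. When $n$ is large, it can account for $s$ queries at once.

\begin{lemma}\label{lem:log}
Let $\Delta\ge2$ and $s\ge1$ be integers with $\Delta^{3s}\le\frac12\binom n2$, and let $L=(\Delta^3-\Delta)/4$. The conclusion of Lemma~\ref{lem:pigeon} holds for every family $\mathcal Q$ of at most $sL$ queries.
\end{lemma}
\begin{proof}
Now call a pair {\em free} if it is not the intersection of a non-empty family of at most $s$ queries. By \eqref{eq:binom}, there are at most $(eL)^s\le\Delta^{3s}$ such intersections, so at least half of all pairs are free. As before, some set $S$ of $\Delta+1$ vertices contains at least $\Delta(\Delta+1)/4$ free pairs, and one of these pairs $P$ satisfies
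$$|\mathcal Q_P|\le\frac{sL}{\Delta(\Delta+1)/4}=s(\Delta-1)\ .$$
Split $\mathcal Q_P$ into at most $\Delta-1$ non-empty groups of at most $s$ queries. Since $P$ is free, the queries of each group have a common vertex outside $S$. Form $X$ by picking one such vertex per group. Then $W=(S\setminus P)\cup X$ has at most $2\Delta-2$ elements and meets every query that contains $P$.
\end{proof}

\begin{corollary}[Michel and Scott \cite{ms25}]\label{cor:log}
For all $2\le\Delta<n$, a deterministic non-adaptive algorithm for \textsf{GR} makes $\Omega(\min\{n^2,\Delta^3\log n/\log\Delta\})$ \textsf{MIS} queries.
\end{corollary}
\begin{proof}
Let $s\ge0$ be the largest integer with $\Delta^{3s}\le\frac12\binom n2$. If $s=0$, then Corollary~\ref{cor:main} gives $\Omega(n^2)$. Otherwise $\Delta^{6s}\ge\Delta^{3(s+1)}>\frac12\binom n2$, so $s=\Omega(\log n/\log\Delta)$. By Lemmas~\ref{lem:stars} and~\ref{lem:log}, more than $s(\Delta^3-\Delta)/4$ queries are needed.
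\end{proof}

\subsection{Lower Bounds for Adaptive Randomized Algorithms}\label{sec:lb-rand}
The {\em transcript} of a run is its sequence of answers. Both bounds use the following standard observation.

\begin{lemma}\label{lem:transcript}
Fix a deterministic oracle. Suppose that an algorithm reconstructs each graph of a non-empty family $\mathcal G$ with probability greater than $1/2$. Then its random bits can be fixed so that the inputs in $\mathcal G$ produce more than $|\mathcal G|/2$ different transcripts.
\end{lemma}
\begin{proof}
By averaging, some choice of the random bits makes the algorithm correct on more than half of $\mathcal G$. The transcript now determines the output, so these graphs have distinct transcripts.
\end{proof}

\begin{theorem}\label{thm:cycle}
An adaptive randomized algorithm that reconstructs every $n$-vertex cycle with probability greater than $1/2$ makes at least $\log n-O(1)$ \textsf{MIS} queries.
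\end{theorem}
\begin{proof}
There are $(n-1)!/2$ cycles on $V$. Every answer is a subset of $V$, so $\ell$ queries allow at most $2^{n\ell}$ transcripts. Lemma~\ref{lem:transcript} gives $n\ell>\log((n-1)!/4)=n\log n-O(n)$.
\end{proof}

For the second bound we use the {\em greedy oracle}. It scans $Q$ in a fixed order of $V$ and accepts each vertex that has no previously accepted neighbour. Its answer $I$ does not change when we add edges that do not lie inside $I$. Indeed, by induction along the scan, each vertex of $I$ is still accepted, and each other vertex of $Q$ is still blocked by the same earlier neighbour in $I$.

\begin{theorem}\label{thm:square}
For all $1\le\Delta<n$, an adaptive randomized algorithm that solves \textsf{GR} with probability greater than $1/2$ makes at least $\Delta^2/8$ \textsf{MIS} queries.
\end{theorem}
\begin{proof}
Fix disjoint sets $A,B\subseteq V$ of size $k=\lceil\Delta/2\rceil$. Let $\mathcal G$ consist of the $2^{k^2}$ graphs in which $A$ and $B$ are cliques, the edges between them are arbitrary, and all other vertices are isolated. All degrees are at most $2k-1\le\Delta$. Take an algorithm with at most $\ell$ queries, use the greedy oracle, and fix the random bits as in Lemma~\ref{lem:transcript}.

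Run the algorithm on $G\in\mathcal G$, and obtain $G^*\in\mathcal G$ by adding every missing edge between $A$ and $B$ that lies inside no answer. By the property above and induction over the queries, $G^*$ has the same transcript as $G$. An answer contains at most one vertex of each clique, so $G^*$ has at most $\ell$ non-edges between $A$ and $B$. Hence there are at most $\sum_{j\le\ell}\binom{k^2}{j}$ transcripts. By the symmetry of the binomial coefficients, this sum exceeds $2^{k^2}/2$ only if $\ell\ge k^2/2\ge\Delta^2/8$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have reproved the four bounds of Konrad, O'Sullivan and Traistaru, as well as the deterministic lower bound of Michel and Scott, by elementary counting. The proof explains the exponent three: a suitable set of $\Delta+1$ vertices contains order $\Delta^2$ pairs that each need $\Delta$ queries of their own.

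Two questions from \cite{kot25,ms25} are not settled by our arguments. Can the gap of a factor $\log\Delta$ between Theorem~\ref{thm:det} and Corollary~\ref{cor:log} be closed? Can adaptive deterministic algorithms improve on Theorem~\ref{thm:det}? Lemma~\ref{lem:pigeon} needs the whole family of queries in order to choose $S$ and $P$, so it gives no bound for such algorithms.

\appendix

\section{Comparison with Independent Set Queries}\label{app:is}
The separation of the two oracles in \cite{kot25} combines the bound of Theorem~\ref{thm:rand} with a lower bound for \textsf{IS} queries. The latter is proved there for $\Delta=\Omega(\log n)$, using entropy to count graphs of bounded degree. A direct count works for every $\Delta$.

\begin{corollary}
For all $1\le\Delta<n$, an algorithm that solves \textsf{GR} with probability greater than $1/2$ using \textsf{IS} queries makes $\Omega(n\Delta\log\frac{en}{\Delta})$ queries.
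\end{corollary}
\begin{proof}
Take $\Delta+1$ disjoint vertex sets of size $q=\lfloor n/(\Delta+1)\rfloor\ge n/(4\Delta)$. Between any two of them, place either a perfect matching or no edges. This gives $(q!+1)^{\binom{\Delta+1}{2}}$ graphs of maximum degree at most $\Delta$. Since $\ell$ binary answers allow at most $2^\ell$ transcripts, Lemma~\ref{lem:transcript} gives
$$\ell>\binom{\Delta+1}{2}\log(q!+1)-1\ .$$
In particular $\ell\ge1$, so $2\ell\ge\ell+1=\Omega(\Delta^2q\log(2q))=\Omega(n\Delta\log\frac{en}{\Delta})$.
\end{proof}

\end{document}
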